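# Poisson Structures of the Trigonometric Ruijsenaars-Schneider Model

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct an infinite hierarchy of compatible Poisson brackets for the $N$-body trigonometric Ruijsenaars-Schneider model, in closed form on the trace observables. We then decide when a second Poisson structure exists globally. On the completed complex phase space the model is non-trivially bihamiltonian if and only if its multiplicative coupling is a root of unity, and we classify the structures that occur. The real hyperbolic and trigonometric models are bihamiltonian for all couplings, but only the hyperbolic one obeys the usual hierarchy equation.

## 1 Introduction

A bihamiltonian structure [1] is a pair of compatible Poisson brackets producing the same dynamics. In its strongest form it links the commuting Hamiltonians $I_k$ through the hierarchy equation
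$$\{I_k,\mathcal O\}_{\rm second}=\{I_{k+1},\mathcal O\}_{\rm first},\tag{1}$$
for every observable $\mathcal O$. Aniceto, Avan and Jevicki [2] carried the known structure of the rational Calogero-Moser (CM) model [3] over to the rational Ruijsenaars-Schneider (RS) model [4]. They conjectured (1) for a bracket of the trigonometric CM model. They left the trigonometric RS model open, because its traces do not close linearly under the first bracket.

Later work made the rational CM structure more explicit [5, 6] and treated spin models. In Fehér's bihamiltonian hierarchies [7], the spinless RS model lies on a symplectic leaf of one bracket of the pair, which does not provide a second bracket on that leaf. Fairon's Poisson pencil for the spin RS model [8] has order at most $d(d-1)/2$ for $d$ spin components, so it gives nothing in the spinless case.

Some ingredients below are known. Brackets which are diagonal in action-angle variables are classical, and appear in [6, 9]. The action-angle variables of the RS model are due to Ruijsenaars [10]. Brouzet and Fernandes [11] showed that a second structure near a Liouville torus forces an additive separation of the action variables, and our classification starts from their idea. These results do not say whether a second bracket exists on the whole RS phase space, where action-angle variables break down, or which brackets are possible there.

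We answer both questions for all $N$. We first obtain a hierarchy obeying (1), with closed formulas on the traces (Theorem 1). We realize it by explicit master symmetries, which show where it is regular (Theorem 2). Our main result is the classification on the completed complex phase space (Theorem 3). We end with the real models (Theorem 4), and show that the CM conjecture of [2] fails as an exact identity.

Throughout, $P_1$ is the canonical Poisson tensor and $H$ the RS Hamiltonian. A *second structure* is a Poisson tensor $P$ which is compatible with $P_1$ and preserved by the flow of $H$. This is weaker than (1), and weaker than asking the flow to be Hamiltonian for $P$. We call $P$ *non-trivial* if the recursion operator $PP_1^{-1}$ has at least two distinct eigenvalues at some point. Matrix indices run from $1$ to $N\ge2$.

## 2 First Poisson Structure of the Trigonometric Ruijsenaars-Schneider Model

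Let the coupling $t=e^{\gamma}$ satisfy
$$t^k\ne1,\qquad 1\le k\le N.\tag{2}$$
The completed phase space [12] consists of pairs of a position matrix $X$ and a Lax matrix $L$, up to simultaneous conjugation:
$$\mathcal M=\{(X,L)\in GL_N(\mathbb C)^2:\ \operatorname{rank}(XL-tLX)=1\}/PGL_N(\mathbb C).$$
The commutator $XLX^{-1}L^{-1}$ is then semisimple, with eigenvalues $t,\dots,t,t^{1-N}$. By (2), no proper non-empty subfamily of these has product $1$. Thus $\mathcal M$ is a generic character variety of the once-punctured torus. We use two published facts.

- The action of $PGL_N$ is free, and $\mathcal M$ is a smooth connected affine variety of dimension $2N$ [13].
- $\mathcal M$ carries a non-degenerate algebraic Poisson structure $P_1$, given on traces by Goldman's formula [12, 14].

For integer indices set
$$I_k=\tfrac1k\operatorname{tr}L^k,\qquad J_\ell=\operatorname{tr}XL^\ell,\qquad W_{r,s}=\operatorname{tr}XL^rXL^s,$$
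with $I_0=\log\det L$. Goldman's formula reads
$$\{I_k,I_\ell\}_1=0,\qquad \{I_k,J_\ell\}_1=J_{k+\ell},\qquad \{J_k,J_\ell\}_1=\sum_{r=\ell}^{k-1}W_{r,k+\ell-r}\quad(k>\ell).\tag{3}$$

Write $\lambda_i=e^{a_i}$ for the eigenvalues of $L$. An equality $\lambda_j=t\lambda_i$ will be called a *resonance*. Let $B\subset(\mathbb C^*)^N$ be the connected set of non-resonant tuples with distinct entries, and $\mathcal U\subset\mathcal M$ the dense open set where the spectrum is of this kind.

On $\mathcal U$, diagonalize $L$. The rank condition says $(\lambda_j-t\lambda_i)X_{ij}=u_iv_j$, and all $u_i,v_j$ are non-zero since $X$ is invertible. A diagonal conjugation gives
$$X_{ij}=b_i\,\frac{(1-t)\lambda_i}{\lambda_j-t\lambda_i},\qquad b_i=X_{ii}\ne0.\tag{4}$$
Put
$$V(z)=\frac{(z-t)(tz-1)}{t(z-1)^2},\qquad V_{ij}=V(\lambda_i/\lambda_j)=1-\frac{\sinh^2(\gamma/2)}{\sinh^2((a_i-a_j)/2)}.$$
By Cauchy's determinant formula, the principal minor of $X$ on an index set $S$ is $\prod_{i\in S}b_i\prod_{i<j\in S}V_{ij}^{-1}$. In particular $X$ is invertible, and
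$$X_{ii}\,(X^{-1})_{ii}=\prod_{j\ne i}V_{ij}.\tag{5}$$
Hence $\mathcal U=(B\times(\mathbb C^*)^N)/S_N$. We define angles by
$$b_i=e^{\theta_i}\prod_{j\ne i}V_{ij}^{1/2}.\tag{6}$$
The forms $d\theta_i$ do not depend on the choice of square roots.

The same construction with $X=\operatorname{diag}(e^{q_i})$ gives the usual canonical variables, through $L_{ii}=e^{p_i}\prod_{j\ne i}V(e^{q_i-q_j})^{1/2}$ [12]. The analogue of (5) identifies the RS Hamiltonian:
$$H=\operatorname{tr}(L+L^{-1})=2\sum_i\cosh p_i\prod_{j\neq i}V(e^{q_i-q_j})^{1/2}=2\sum_i\cosh a_i .$$

## 3 Bihamiltonian Structure for the Trigonometric Ruijsenaars-Schneider Model

For a holomorphic function $f$, define on $\mathcal U$
$$P_f=\sum_i f(\lambda_i)\,\frac{\partial}{\partial a_i}\wedge\frac{\partial}{\partial\theta_i},\qquad\text{that is,}\qquad \{a_i,\theta_j\}_f=f(\lambda_i)\,\delta_{ij}.$$
With the choice of angles (6), these brackets take a form on the traces in which the coupling does not appear.

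**Theorem 1.** *The $P_f$ are mutually compatible Poisson structures, and $f=1$ gives the canonical one. For all $n\in\mathbb Z$,*
$$\{I_k,\mathcal O\}_{z^n}=\{I_{k+n},\mathcal O\}_1,\tag{7}$$
*so that $P_z$ obeys the hierarchy equation (1). On the traces, $\{I_k,I_\ell\}_{z^n}=0$, $\{I_k,J_\ell\}_{z^n}=J_{k+\ell+n}$, and for $k>\ell$*
$$\{J_k,J_\ell\}_{z^n}=\frac12\sum_{r=\ell}^{k-1}\big(W_{n+r,\,k+\ell-r}+W_{n+r+1,\,k+\ell-r-1}\big).\tag{8}$$

**Proof:**

1. $P_f$ is a sum of Poisson structures on the separate planes $(a_i,\theta_i)$, and it is linear in $f$. This gives the Jacobi identity and compatibility.

2. We have $\{I_k,\cdot\}_{z^n}=\sum_i\lambda_i^{k+n}\partial_{\theta_i}$. This gives (7) and, since $J_\ell=\sum_ib_i\lambda_i^\ell$, the brackets involving $I_k$.

3. Differentiating $V$ gives
$$\frac{zV'(z)}{V(z)}=\frac{(1-t)^2z(z+1)}{(z-1)(z-t)(tz-1)}.$$
Comparing with (4) and (6), we find for $i\ne j$
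$$b_j\,\frac{\partial b_i}{\partial a_j}=\frac12X_{ij}X_{ji}\,\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.$$
Writing $f_i=f(\lambda_i)$, it follows that
$$\{b_i,b_j\}_f=\frac{f_i+f_j}{2}\,X_{ij}X_{ji}\,\frac{\lambda_i+\lambda_j}{\lambda_i-\lambda_j}.$$
Together with $\{\lambda_i,b_j\}_f=\delta_{ij}f_i\lambda_ib_i$, this yields
$$\{J_k,J_\ell\}_f=\frac14\sum_{i,j}X_{ij}X_{ji}\,(f_i+f_j)(\lambda_i+\lambda_j)\,\frac{\lambda_i^k\lambda_j^\ell-\lambda_i^\ell\lambda_j^k}{\lambda_i-\lambda_j}.$$
The terms $i=j$ are understood as limits, and equal $(k-\ell)f_ib_i^2\lambda_i^{k+\ell}$.

4. The last fraction equals $\sum_{r=\ell}^{k-1}\lambda_i^r\lambda_j^{k+\ell-1-r}$, which is symmetric in $i,j$. We may therefore replace $f_i+f_j$ by $2f_i$. Since $W_{r,s}=\sum_{i,j}X_{ij}X_{ji}\lambda_i^r\lambda_j^s$, we obtain (8).

5. For $n=0$, (8) reduces to (3), because $W_{k,\ell}=W_{\ell,k}$. The functions $I_1,\dots,I_N,J_0,\dots,J_{N-1}$ are coordinates on $\mathcal U$ by the Vandermonde determinant. So $f=1$ gives the canonical structure. ∎

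**Remark.** By (4), $W_{r,s}$ is a quadratic form in $J_0,\dots,J_{N-1}$ with coefficients rational in $I_1,\dots,I_N$. The brackets thus close quadratically in the $J$'s, in place of the linear closure sought in [2].

## 4 Realization of the Bihamiltonian Structure: Master Symmetries

We now ask where $P_f$ extends beyond $\mathcal U$. Take $F$ with $zF'(z)=f(z)$, and consider, at fixed $\theta$,
$$Z_F=\sum_iF(\lambda_i)\frac{\partial}{\partial a_i},\qquad\text{so that}\qquad P_f=-\mathcal L_{Z_F}P_1.\tag{9}$$
Vector fields rescaling the spectral variables in this way are familiar for sine-Gordon solitons [15]. Our aim is to write $Z_F$ without diagonalizing $L$.

Set $G(z)=zF(z)$ and
$$D(x,y)=\frac{G(x)-tG(y)}{x-ty},\qquad K(x,y)=\frac{D(x,y)+D(y,x)}2-\frac{G(x)-G(y)}{x-y}.$$
Along $Z_F$ we have $\delta\lambda_i=G(\lambda_i)$, and therefore
$$\delta\log(\lambda_j-t\lambda_i)=D(\lambda_j,\lambda_i),\qquad \delta\log b_i=\sum_{j\ne i}K(\lambda_i,\lambda_j).$$
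Since $K(x,x)=F(x)-G'(x)$, equation (4) gives
$$\delta\log X_{ij}=\beta(\lambda_i)-D(\lambda_j,\lambda_i),\qquad \beta(x)=G'(x)+\operatorname{tr}K(x,L).$$
Hence $Z_F$ is induced by the conjugation-invariant vector field
$$\delta L=G(L),\qquad \delta X=\beta(L)X-\frac1{(2\pi i)^2}\oint\!\!\oint D(x,y)\,(y-L)^{-1}X(x-L)^{-1}dx\,dy,\tag{10}$$
where both contours surround the spectrum of $L$.

**Theorem 2.** *Let $o\in\mathcal M$, and let $f$ be holomorphic near the spectrum of $L$ at $o$. Suppose that $f(tz)=f(z)$ near each eigenvalue $\lambda$ for which $t\lambda$ is also an eigenvalue. Then $P_f$ extends holomorphically to a neighbourhood of $o$.*

*If $t^m=1$, the structures $P_{z^{mn}}$, $n\in\mathbb Z$, are algebraic and non-degenerate on all of $\mathcal M$.*

**Proof:**

1. Choose $F$ on small disjoint discs around the distinct eigenvalues. By (2), the resonances form chains without cycles. The integration constants can therefore be chosen so that $F(tz)=F(z)$ at each resonance.

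2. The numerator of $D$ then vanishes wherever its denominator does. So $D$ and $K$ are holomorphic on products of these discs, and (10) is holomorphic in $(X,L)$, whether or not $L$ is diagonalizable.

3. The definition of $D$ gives $\delta(XL-tLX)=\beta(L)(XL-tLX)$, so (10) is tangent to the rank-one locus. It descends to a holomorphic vector field near $o$, and (9) extends $P_f$.

4. For $f=z^{mn}$ with $n\neq0$, take $F=z^{mn}/(mn)$. Then $D$ and $K$ are Laurent polynomials, and (10) is algebraic. The recursion operator has determinant $(\det L)^{2mn}$ on $\mathcal U$, hence everywhere. ∎

In particular, the whole hierarchy of Theorem 1 is regular away from resonances. At resonances the periodicity condition is also necessary.

**Lemma 1.** *Let $f$ be holomorphic on $\mathbb C^*$. If a continuous bivector $P$ on $\mathcal M$ satisfies $P(da_i,\cdot)=f(\lambda_i)P_1(da_i,\cdot)$ on $\mathcal U$ for all $i$, then $f(tz)=f(z)$.*

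**Proof:** Fix $z$, and take $L$ diagonal with distinct entries $\lambda_1=z,\ \lambda_2=tz,\ \lambda_3,\dots,\lambda_N$ and no other resonance. Put $X_{12}=1$, let the rest of row 1 and of column 2 vanish, and set
$$X_{ij}=\frac1{\lambda_j-t\lambda_i}\qquad(i\ne1,\ j\ne2).$$
Up to sign, $\det X$ is a non-zero Cauchy determinant. The matrix $C=XL-tLX$ has $C_{ij}=1$ for $i\neq1$, $j\ne2$, and zeros elsewhere. So we have defined a point $o\in\mathcal M$.

Near $o$ we may keep $L$ diagonal, and the rank condition gives $C_{12}C_{21}=C_{11}C_{22}$. At $o$ we have $C_{21}=1$ and $C_{11}=C_{22}=0$. Thus $C_{12}=(\lambda_2-t\lambda_1)X_{12}$ vanishes to second order, which means $da_1=da_2$ at $o$. This covector is non-zero, as the scaling $L\to e^sL$ shows.

By continuity the hypothesis holds at $o$. Since $P_1$ is non-degenerate, $f(\lambda_1)=f(\lambda_2)$. ∎

## 5 Bihamiltonian Structures on the Completed Phase Space

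We now consider an arbitrary second structure. The main point is that $H=2\sum_i\cosh a_i$ admits no additive separation other than the evident one. Write
$$\partial_i=\partial/\partial a_i,\qquad g_i=\partial_i^2H=2\cosh a_i,\qquad\langle x,y\rangle=\sum_ig_ix_iy_i.$$

**Lemma 2.** *Work on an open set where $g_j\ne0$ and $g_j^3+g_k^3\ne0$ for all $j,k$. Let $\Pi(a)$ be a holomorphic, or real smooth, field of projectors which is self-adjoint for $\langle\,,\rangle$. If $\partial_l\Pi_{jk}=\partial_k\Pi_{jl}$, then $\Pi$ is diagonal.*

**Proof:**

1. Let $E=\operatorname{im}\Pi$, so that $\ker\Pi=E^\perp$. Locally $\Pi$ is the Jacobian matrix of a map $\phi$, and $1-\Pi$ is that of $\psi=a-\phi$. These maps have constant ranks and complementary kernels. There are therefore coordinates $(y,w)$ in which
$$a=\phi(y)+\psi(w).$$
The $y$-derivatives of $\phi$ span $E$, and the $w$-derivatives of $\psi$ span $E^\perp$.

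2. Let $\xi,\xi'$ be two first partial derivatives of $\phi$, and $\xi''$ the corresponding mixed second derivative. Define $\eta,\eta',\eta''$ likewise from $\psi$. Products of vectors will be entrywise, and a dot on $g_j$ denotes $d/da_j$.

   Differentiating $\langle\xi,\eta\rangle=0$ once, for all choices of $\xi$ and $\eta$, gives
$$\mu=\xi''+\frac{\dot g}{g}\,\xi\xi'\in E,\qquad \nu=\eta''+\frac{\dot g}{g}\,\eta\eta'\in E^\perp .$$
Differentiating it once in $y$ and once in $w$ gives
$$\sum_j\big(g\,\xi''\eta''+\dot g\,\xi''\eta\eta'+\dot g\,\xi\xi'\eta''+\ddot g\,\xi\xi'\eta\eta'\big)_j=0.$$
Subtract $\langle\mu,\nu\rangle=0$ and use $g\ddot g-\dot g^2=4$. All second derivatives of $\phi$ and $\psi$ cancel, leaving
$$\sum_j\frac{(\xi\eta)_j\,(\xi'\eta')_j}{g_j}=0 .$$
So the span $\Sigma$ of the products $\xi\eta$, with $\xi\in E$ and $\eta\in E^\perp$, is isotropic for the form $\sum_jx_j^2/g_j$.

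3. Suppose $\Pi_{jk}\ne0$ at some point, with $j\ne k$. If a vector $d$ is $\langle\,,\rangle$-orthogonal to $\Sigma$, then $\operatorname{diag}(d)$ preserves $E$. Being self-adjoint, it commutes with $\Pi$, and so $d_j=d_k$.

   The vector $e_j/g_j-e_k/g_k$ is thus orthogonal to every such $d$, and belongs to $\Sigma$. Isotropy gives $g_j^{-3}+g_k^{-3}=0$, which was excluded. ∎

**Theorem 3.** *Assume (2). The completed phase space $\mathcal M$ carries a non-trivial holomorphic second structure if and only if $t$ is a root of unity.*

*If $t$ has order $m$, these structures are exactly*
$$P=P_f+\sum_{i<j}c_{ij}\,\frac{\partial}{\partial\theta_i}\wedge\frac{\partial}{\partial\theta_j}.\tag{11}$$
*Here $f$ is a non-constant holomorphic function of $z^m$ on $\mathbb C^*$, and $\sum_{i<j}c_{ij}\,da_i\wedge da_j$ is a holomorphic 2-form on $\operatorname{Sym}^N\mathbb C^*$ satisfying*
$$\sum_{{\rm cyc}(i,j,k)}\partial_ic_{jk}=0,\qquad \sum_{{\rm cyc}(i,j,k)}f(\lambda_i)\,\partial_ic_{jk}=0.\tag{12}$$

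**Proof:** Let $P$ be a non-trivial holomorphic second structure, with bracket $\{\,,\}$. We pull it back to $B\times(\mathbb C^*)^N$.

1. *The brackets do not depend on the angles.* The flow of $H$ is generated by $Y=\sum_i2\sinh a_i\,\partial_{\theta_i}$. Invariance of $P$ means
$$Y\{a_i,a_j\}=0,\qquad Y\{a_i,\theta_j\}=g_j\{a_i,a_j\},\qquad Y\{\theta_i,\theta_j\}=g_i\{a_i,\theta_j\}-g_j\{a_j,\theta_i\}.\tag{13}$$
Expand these brackets in Laurent series in $b$. On the monomial $b^n$, the field $Y$ acts as multiplication by $2\sum_in_i\sinh a_i$. This factor vanishes identically only for $n=0$.

   Solving the three equations in turn, we find that $\{a_i,a_j\}=0$, that $A_{ij}=\{a_i,\theta_j\}$ and $c_{ij}=\{\theta_i,\theta_j\}$ depend only on $a$, and that $g_iA_{ij}=g_jA_{ji}$. So $A$ is self-adjoint for $\langle\,,\rangle$. The recursion operator is block triangular with diagonal blocks $A$ and $A^T$, and has the same eigenvalues as $A$.

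2. *The spectral projectors of $A$ satisfy Lemma 2.* The Jacobi identity for $P+sP_1$ on $(a_i,\theta_j,\theta_k)$ states that the vector fields
$$T_j=\sum_i(A+s)_{ij}\,\partial_i$$
commute. Where $A+s$ is invertible, the dual coframe $\sum_k\big((A+s)^{-1}\big)_{jk}\,da_k$ is therefore closed.

   Choose a point of $B$ satisfying the inequalities of Lemma 2, at which $A$ has two distinct eigenvalues. Integrating the resolvent around one of them gives, near this point, a self-adjoint projector $\Pi\ne0,1$ with $\partial_l\Pi_{jk}=\partial_k\Pi_{jl}$. By Lemma 2, $\Pi$ is diagonal.

3. *$A$ is diagonal.* Pick $j,k$ with $\Pi_{jj}=1$ and $\Pi_{kk}=0$. As $A$ commutes with $\Pi$, the entry $A_{jk}$ vanishes locally, hence on all of $B$. Since $P$ is defined on $\mathcal M$, its pull-back is $S_N$-invariant. All off-diagonal entries of $A$ therefore vanish.

   Now $[T_j,T_k]=0$ gives $\partial_jA_{kk}=0$ for $j\ne k$. The fibres of $\lambda_k:B\to\mathbb C^*$ are non-empty and connected, so $A_{kk}=f(\lambda_k)$ with $f$ holomorphic on $\mathbb C^*$. By symmetry $f$ does not depend on $k$. It is non-constant because $P$ is non-trivial.

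4. *$t$ is a root of unity.* Lemma 1 gives $f(tz)=f(z)$. Writing $f=\sum_nf_nz^n$, we get $(t^n-1)f_n=0$ for all $n$. Some $f_n$ with $n\neq0$ is non-zero, so $t$ has finite order $m$ and $f$ is a function of $z^m$.

5. *The remaining term.* By Theorem 2, $P-P_f$ is holomorphic on $\mathcal M$. Lowering its indices with $P_1^{-1}$ gives a holomorphic 2-form, equal on $\mathcal U$ to $\sum_{i<j}c_{ij}\,da_i\wedge da_j$.

   The spectral map $\mathcal M\to\operatorname{Sym}^N\mathbb C^*$ has a global section. Take for $L$ the companion matrix with $Le_i=e_{i+1}$ for $i<N$, and $X=\operatorname{diag}(t,t^2,\dots,t^N)$. Then $XL-tLX$ kills $e_1,\dots,e_{N-1}$, and it is non-zero since $t^N\ne1$. Pulling back by this section shows that our 2-form is holomorphic on $\operatorname{Sym}^N\mathbb C^*$. Finally, (12) is the Jacobi identity for $P+sP_1$ on three angles.

6. *Converse.* Any tensor (11) with the stated properties is holomorphic on $\mathcal M$, by Theorem 2. It satisfies (13), the fields $T_j$ commute, and (12) holds. It is thus a second structure on $\mathcal U$, and by density on $\mathcal M$. It is non-trivial because $f$ is non-constant. ∎

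**Remark.** When $t$ has order $m$, the RS flow is Hamiltonian for a second algebraic symplectic structure. Indeed $H=I_1-I_{-1}$, and (7) gives
$$\{H,\cdot\}_1=\{I_{1-m}-I_{-1-m},\cdot\}_{z^m}.$$
The hierarchy equation survives globally with step $m$. With step $1$ it is impossible on $\mathcal M$ for every $t$ obeying (2), by Lemma 1 with $f=z$.

The non-triviality assumption in Theorem 3 cannot be dropped. The wedge product of the Hamiltonian vector fields of $I_1$ and $I_2$ is a second structure for every $t$, with nilpotent recursion operator.

## 6 Real Hyperbolic and Trigonometric Models

In particle coordinates the Lax matrix can be written as
$$L_{jk}=(L_{jj}L_{kk})^{1/2}\,\frac{\sinh(\gamma/2)}{\sinh((\gamma-q_j+q_k)/2)}.$$
For real $p$ it is Hermitian in the two regimes below. It is also positive definite there, by the formula for principal minors.

**a.** In the hyperbolic model $q$ is real, $\gamma$ is imaginary and $t\neq1$. The spectrum of $L$ is positive, so there is no resonance. It is also simple, since two equal eigenvalues would make two columns of $X_{ij}=u_iv_j/(\lambda_j-t\lambda_i)$ proportional. The whole phase space thus lies in $\mathcal U$.

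The variables $a_i,\theta_i$ are real because $X$ and $V_{ij}$ are positive. They depend analytically on $\gamma$, so they remain canonical without condition (2). This includes the sine-Gordon value $t=-1$.

**b.** In the trigonometric model $q$ is imaginary and $t>1$. The phase space consists of the classes with $X$ unitary and $L$ positive definite. Here $tL-XLX^{-1}$ is Hermitian, of rank one and of positive trace. By the interlacing theorem for rank-one perturbations and its converse, the ordered spectra which occur are exactly those with
$$\lambda_{j+1}\ge t\lambda_j,\qquad 1\le j<N\tag{14}$$
(see also [10]). The eigenvalues are therefore analytic functions, and only neighbours can be resonant.

Over the interior of (14), equation (5) shows that the $\theta_j$ are imaginary. They fill a torus, because $X$ may be multiplied by any unitary matrix commuting with $L$. In this regime the real brackets are $i$ times the holomorphic ones; we leave this factor implicit.

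**Theorem 4.** *For the hyperbolic model, all the brackets of Theorem 1 with $f=z^n$ are real-analytic on the whole phase space.*

*For the trigonometric model, every real-analytic function $\varphi$ on $(0,\infty)$ gives a global real-analytic second structure*
$$\sum_j\varphi(t^{-j}\lambda_j)\,\frac{\partial}{\partial a_j}\wedge\frac{\partial}{\partial\theta_j}.\tag{15}$$
*Conversely, every smooth second structure has this form for a smooth $\varphi$, up to terms $c_{jk}(a)\,\partial_{\theta_j}\wedge\partial_{\theta_k}$. None of them obeys (1).*

**Proof:**

1. The hyperbolic statement follows from part **a**.

2. At any point of the trigonometric phase space, define $f(z)=\varphi(t^{-j}z)$ near the eigenvalue $\lambda_j$. Then $f(tz)=f(z)$ at each resonance $\lambda_{j+1}=t\lambda_j$, so Theorem 2 extends (15) across that point. Reality, compatibility, invariance and the Jacobi identity hold over the interior of (14), hence everywhere.

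3. For the converse, repeat steps 1 and 2 of the proof of Theorem 3, with Fourier series in place of Laurent series. Now $g_j>0$, so $A$ is diagonalizable and Lemma 2 applies to all its spectral projectors at every interior point. Hence $A$ is diagonal. As before $\partial_jA_{kk}=0$ for $j\neq k$. Since (14) is convex in $a$, we get $A_{jj}=f_j(\lambda_j)$ with $f_j$ smooth on $(0,\infty)$.

4. Where $\lambda_{j+1}=t\lambda_j$, the function $a_{j+1}-a_j$ attains its minimum. There $da_{j+1}=da_j\ne0$, and as in Lemma 1 we obtain $f_{j+1}(tz)=f_j(z)$ for all $z>0$. Thus $f_j(z)=\varphi(t^{-j}z)$ for a single function $\varphi$. Equation (1) would require $f_j(z)=z$ for all $j$, which is impossible. ∎

For $\varphi(z)=z$, the RS flow is generated in (15) by the global Hamiltonian $\sum_jt^j\big(a_j+\tfrac12\lambda_j^{-2}\big)$.

**Remark.** A similar obstruction settles the conjecture of [2] for the trigonometric CM model. Its Lax matrix there is
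$$L_{jk}=p_j\delta_{jk}+g(1-\delta_{jk})\cot(q_j-q_k).$$
Take $N\ge3$, $g\neq0$ and the equilibrium $p_j=0$, $q_j=\pi j/N$. At this point
$$d\operatorname{tr}L^2=0,\qquad d\operatorname{tr}L^3=-3g^2\sum_{j\ne k}\cot^2(q_j-q_k)\,dp_j\ne0.$$
So (1) with $k=2$ fails for every bracket which is regular there. The bracket proposed in [2] is regular there, being polynomial in traces which are local coordinates. Its hierarchy equation is therefore false as an exact identity at finite $N$.

## 7 Summary

For every $N\ge2$ we have obtained the following results.

**Away from resonances:** The trigonometric RS model has an infinite hierarchy of compatible brackets obeying the hierarchy equation. They are given on traces by Theorem 1 and generated by the master symmetries (10).

**Completed complex model:** A non-trivial holomorphic second structure exists exactly when $t$ is a root of unity, necessarily of order greater than $N$ under assumption (2). All such structures are given by (11) and (12), and they include an infinite family of algebraic symplectic structures.

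**Real hyperbolic model:** The whole hierarchy is globally real-analytic.

**Real trigonometric model:** Global second structures exist for every coupling. Their recursion operators have eigenvalues $\varphi(t^{-j}\lambda_j)$, and the hierarchy equation (1) cannot hold.

We have not treated the completed phase spaces excluded by (2), the elliptic model, or collective-field realizations of these brackets.
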